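\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Alexander duals by repeating columns]{A Short Proof of Polynomial Growth for Alexander Duals of Symmetric Stanley-Reisner Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

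\begin{abstract}
Let $(I_n)_{n\in\NN}$ be a $\Sym$-invariant chain of squarefree monomial ideals. Almousa, Bruegge, Juhnke-Kubitzke, Nagel and Pevzner proved that the minimal generators of the Alexander dual $I_n^\vee$ fall into a number of orbits that is eventually a polynomial in $n$, that their least degree is eventually linear, and that the orbits of this degree are again counted by a polynomial. We give a short proof of these statements, including the bound on the degree of the polynomials. It rests on one observation: repeating a sufficiently frequent column of an exponent matrix does not affect whether the matrix gives a minimal generator. The argument also yields an explicit point from which the first count is polynomial. As an application, the number of orbits of faces of a fixed dimension in the Stanley-Reisner complex of $I_n$ is eventually constant.
\end{abstract}
\maketitle

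\section{Introduction}

Fix a positive integer $c$, and let the symmetric group $\Sym(n)$ act on $V_n=[c]\times[n]$ through the second coordinate. A \emph{$\Sym$-invariant chain of simplicial complexes} is a sequence $(\Delta_n)_{n\in\NN}$ in which $\Delta_n$ is a $\Sym(n)$-stable complex on $V_n$, and $F\cup(V_{n+1}-V_n)$ is a face of $\Delta_{n+1}$ for every face $F$ of $\Delta_n$. The Alexander duals $\Delta_n^\vee=\{F\subseteq V_n\mid V_n-F\notin\Delta_n\}$ may have exponentially many facets. Almousa, Bruegge, Juhnke-Kubitzke, Nagel and Pevzner discovered that the count up to symmetry is much tamer.

\begin{theorem}[{\cite[Theorem 1.1]{ABJNP}}]\label{thm:facets}
If $(\Delta_n)_{n\in\NN}$ is a $\Sym$-invariant chain of simplicial complexes, then the number of $\Sym(n)$-orbits of facets of $\Delta_n^\vee$ agrees with a polynomial in $n$ for $n\gg0$.
\end{theorem}

Their main result is a more precise algebraic statement. Let $\kk$ be a field and $R_n=\kk[x_{i,j}\mid i\in[c],\,j\in[n]]$, with the action $\sigma\cdot x_{i,j}=x_{i,\sigma(j)}$. Ideals $I_n\subseteq R_n$ form a \emph{$\Sym$-invariant chain} if each $I_n$ is $\Sym(n)$-stable and contained in $I_{n+1}$ (see \cite{HS}).

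\begin{theorem}[{\cite[Theorems 1.2 and 8.9]{ABJNP}}]\label{thm:main}
Let $(I_n)_{n\in\NN}$ be a $\Sym$-invariant chain of squarefree monomial ideals, and set $w=\binom{c}{\lfloor c/2\rfloor}$.
\begin{enumerate}[(a)]
\item For $n\gg0$, the number of $\Sym(n)$-orbits of minimal generators of $I_n^\vee$ is given by a polynomial in $n$ of degree at most $w-1$.
\item Assume that all $I_n$ are proper. There is a function $d(n)=an+b$, with integers $a$ and $b$, that equals the least degree of a minimal generator of $I_n^\vee$ for $n\gg0$. The number of $\Sym(n)$-orbits of minimal generators of degree $d(n)$ is, for $n\gg0$, given by a polynomial in $n$ of degree at most $w-1$.
\end{enumerate}
\end{theorem}

The assumption in (b) only excludes the case where $I_n^\vee$ is eventually zero. The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. It shows in addition that if $I_n=\langle\Sym(n)\cdot I_m\rangle$ for all $n\ge m$, then the polynomial in (a) gives the correct count for every $n>2^cm$.

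Minimal generators of $I_n^\vee$ correspond to primary components of $I_n$, with degree corresponding to height. For arbitrary $\Sym$-invariant chains, Draisma, Eggermont and Farooq \cite{DEF} showed that the orbits of minimal primes are eventually counted by a quasipolynomial. Eventual linearity of the height is due to Nagel and R\"omer \cite[Theorem 7.10]{NR}, and the slope was determined in \cite{LNNR}. In the squarefree case, Theorem~\ref{thm:main} can be read as follows.

\begin{cor}[{\cite[Corollaries 1.3 and 8.10]{ABJNP}}]\label{cor:components}
In a $\Sym$-invariant chain of squarefree monomial ideals, the $\Sym(n)$-orbits of primary components of $I_n$ are eventually counted by a polynomial in $n$, and so are the orbits of components of least height.
\end{cor}

The proof in \cite{ABJNP} first translates membership in $I_n^\vee$ and divisibility up to symmetry into systems of inequalities, by means of a matching theorem called avoidance up to symmetry. It then constructs a redundant generating set, accounts for the redundancy by inclusion-exclusion, and decomposes the resulting polyhedra into orthants. For the linearity of $d$ it invokes \cite{NR}. None of these steps is needed here. We show directly that there is an integer $m$ such that, to decide whether a monomial is a minimal generator, it suffices to count each kind of column in its exponent matrix up to $m+1$. The orbits of minimal generators therefore come already partitioned into finitely many orthants, and each orthant contributes one binomial coefficient. Apart from the definition of the Alexander dual, we use only Dickson's lemma and, for the degree bound, Sperner's theorem. We do not recover the avoidance theorem or the inequality descriptions of \cite{ABJNP}, which have their own interest.

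Several ingredients come from earlier work. Column multiplicities, orthants and antichains all appear in \cite{ABJNP}, and Lemma~\ref{lem:minimal}(b) below is a relative of the Exchange Lemma there. Multiplicity vectors are combined with Dickson's lemma in \cite[Section 5]{DEF}. Deducing eventual polynomiality from Dickson's lemma goes back at least to Stanley \cite{St}, for order ideals of $\NN_0^r$. Jel\'{\i}nek and Klazar \cite[Sections 2.2 and 2.3]{JK} extend this to finite unions of orthants, and they also sort vectors by capping large coordinates. Our contribution is to see that capping applies to the minimal generators themselves (Lemma~\ref{lem:minimal}).

The note is arranged as follows. Section~\ref{sec:background} sets up a dictionary between minimal generators and $0$-$1$ matrices. Section~\ref{sec:repeat} contains the two lemmas on repeated columns and the resulting description of the minimal generators (Theorem~\ref{thm:orthants}). We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:components} in Section~\ref{sec:count}. Section~\ref{sec:faces} returns to simplicial complexes.

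\section{$\Sym$-invariant Chains and Covers}\label{sec:background}

This section fixes notation and states the standard facts that we use. Throughout, $(I_n)_{n\in\NN}$ is a $\Sym$-invariant chain of squarefree monomial ideals. We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$.

\begin{notation}
All matrices have entries in $\{0,1\}$, exactly $c$ rows, and at least one column. A column is identified with the subset of $[c]$ on which it equals $1$. We write $[B\,|\,T]$ for the matrix $B$ with the column $T\subseteq[c]$ appended. If $B=(b_{i,j})$ has $n$ columns, set
\[
\xx^B=\prod_{b_{i,j}=1}x_{i,j}\in R_n,\qquad P_B=\langle x_{i,j}\mid b_{i,j}=1\rangle\subseteq R_n .
\]
The \emph{type} of $B$ is the vector $\ell=(\ell_T)_{T\subseteq[c]}$, where $\ell_T$ is the number of columns of $B$ equal to $T$. Put
\[
|\ell|=\sum_T\ell_T,\qquad \deg\ell=\sum_T\ell_T\cdot\#T ,
\]
so that $|\ell|=n$ and $\deg\ell=\deg\xx^B$. Types are compared componentwise, and $e_T$ denotes the unit vector indexed by $T$.
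\end{notation}

Every nonzero vector in $\NN_0^{2^{[c]}}$ is a type, and two matrices have the same type exactly when they differ by a permutation of columns.

\begin{definition}
A matrix $B$ with $n$ columns is a \emph{cover} if $I_n\subseteq P_B$. A cover is \emph{minimal} if no matrix obtained from it by changing a single $1$ to $0$ is a cover. Let $\cM$ be the set of types of minimal covers.
\end{definition}

Thus $B$ is a cover if and only if $\xx^B$ shares a variable with each monomial generator of $I_n$. Changing a $0$ to $1$ preserves covers, so the minimal covers are the entrywise minimal ones. Since $I_n$ is $\Sym(n)$-stable, both notions depend only on the type.

The primary components of the squarefree monomial ideal $I_n$ are its minimal primes, and these are the ideals $P_B$ with $B$ a minimal cover having $n$ columns. By definition, the corresponding monomials $\xx^B$ are the minimal generators of the Alexander dual $I_n^\vee$ (see \cite[Chapter 1]{MS}). This gives our dictionary.

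\begin{fact}\label{fact:dictionary}
Taking types is a degree-preserving bijection from the $\Sym(n)$-orbits of minimal generators of $I_n^\vee$ to the set $\{\ell\in\cM\mid|\ell|=n\}$.
\end{fact}

We also need two classical results.

\begin{fact}[Dickson \cite{D}]
Every subset of $\NN_0^r$ has only finitely many minimal elements in the componentwise order.
\end{fact}

\begin{fact}[Sperner \cite{Sp}]
An antichain of subsets of $[c]$, that is, a family in which no member contains another, has at most $w=\binom{c}{\lfloor c/2\rfloor}$ members.
\end{fact}

\section{Repeating Columns}\label{sec:repeat}

In this section we determine the shape of $\cM$. We first treat covers, and then pass to minimal covers.

\begin{lemma}[Repetition Lemma]\label{lem:repeat}
There is an integer $m\ge1$ such that the following hold for every matrix $B$ and every $T\subseteq[c]$.
\begin{enumerate}[(a)]
\item If $[B\,|\,T]$ is a cover, then so is $B$.
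\item If $B$ is a cover with at least $m$ columns equal to $T$, then $[B\,|\,T]$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $B$ has $n$ columns, then $I_n\subseteq I_{n+1}\cap R_n\subseteq P_{[B|T]}\cap R_n=P_B$.

(b) Let $U$ be the set of types of matrices that are not covers. By (a), any vector lying above an element of $U$ is in $U$. Using Dickson's lemma, choose $m\ge1$ so that all entries of all minimal elements of $U$ are at most $m$.

Let $B$ have type $\ell$ with $\ell_T\ge m$, and suppose that $[B\,|\,T]$ is not a cover. Then $u\le\ell+e_T$ for some minimal element $u$ of $U$. Since $u_T\le m\le\ell_T$, we even have $u\le\ell$. Hence $\ell\in U$, that is, $B$ is not a cover.
\end{proof}

From now on we fix such an integer $m$.

\begin{lemma}\label{lem:minimal}
Let $B$ be a matrix with at least $m+1$ columns equal to $T$.
\begin{enumerate}[(a)]
\item $B$ is a minimal cover if and only if $[B\,|\,T]$ is a minimal cover.
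\item If $B$ is a minimal cover, then no column of $B$ properly contains $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B'$ run through the matrices obtained from $B$ by changing a single $1$ to $0$. The last column of $[B\,|\,T]$ already occurs in $B$. So, up to the order of columns, the matrices obtained from $[B\,|\,T]$ by changing a single $1$ to $0$ are exactly the matrices $[B'\,|\,T]$. Each $B'$ still has at least $m$ columns equal to $T$. By the Repetition Lemma, $B$ is a cover if and only if $[B\,|\,T]$ is, and $B'$ is a cover if and only if $[B'\,|\,T]$ is. The claim follows.

(b) Suppose that $B$ has a column $S\supsetneq T$. Delete this column and then append $T$. By the Repetition Lemma, both steps produce a cover. Up to the order of columns, the result is $B$ with $S$ shrunk to $T$, which contradicts minimality.
\end{proof}

\begin{definition}
A \emph{core} is a vector $k\in\cM$ whose entries are at most $m+1$. For a core $k$, set
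\[
\cC_k=\{T\subseteq[c]\mid k_T=m+1\},\qquad O_k=k+\sum_{T\in\cC_k}\NN_0\,e_T .
\]
\end{definition}

\begin{theorem}\label{thm:orthants}
The set $\cM$ is the disjoint union of the finitely many orthants $O_k$, where $k$ runs through the cores. Each $\cC_k$ is an antichain.
\end{theorem}

\begin{proof}
For a type $\ell$, define $\overline{\ell}$ by $\overline{\ell}_T=\min\{\ell_T,m+1\}$. One passes from $\overline{\ell}$ to $\ell$ by repeatedly adding $1$ to an entry that is already at least $m+1$. By Lemma~\ref{lem:minimal}(a), we have $\ell\in\cM$ if and only if $\overline{\ell}\in\cM$, that is, if and only if $\overline{\ell}$ is a core. As $O_k=\{\ell\mid\overline{\ell}=k\}$, this proves the first statement. The second is immediate from Lemma~\ref{lem:minimal}(b).
\end{proof}

\begin{remark}\label{rem:effective}
Suppose that $I_n=\langle\Sym(n)\cdot I_t\rangle$ for all $n\ge t$. Then one may take $m=t$. Indeed, if a matrix $B$ with $n>t$ columns is not a cover, then $\sigma f\notin P_B$ for some $f\in I_t$ and $\sigma\in\Sym(n)$. The columns of $B$ in positions $\sigma(1),\dots,\sigma(t)$ then form a matrix that is not a cover. Hence every minimal element $u$ of the set $U$ above satisfies $|u|\le t$. In particular, the cores can be computed from the generators of the chain by testing fewer than $(t+2)^{2^c}$ matrices.
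\end{remark}

\begin{example}\label{ex:cores}
We revisit \cite[Example 8.11(ii)]{ABJNP}. Let $c=3$, $I_1=0$, and
\[
I_n=\langle\Sym(n)\cdot\{x_{1,1}x_{2,2},\ x_{1,1}x_{3,1}\}\rangle\qquad\text{for } n\ge2,
\]
so that $m=2$ works. Let $Z_i\subseteq[n]$ be the set of zero positions in row $i$ of a matrix with $n\ge2$ columns. The matrix is a minimal cover exactly when $Z_3=[n]-Z_1$ and $Z_2$ equals $[n]$, $Z_1$ or $\varnothing$, according as $Z_1$ has $0$, $1$ or at least $2$ elements. Writing $e_{12}$ for $e_{\{1,2\}}$ and so on, there are six cores with $\#\cC_k=1$, namely
\[
3e_1,\qquad e_3+3e_{12},\qquad 2e_{23}+3e_{12},\qquad 3e_{23}+q\,e_{12}\quad(q=0,1,2).
\]
The only other core with $\cC_k\ne\varnothing$ is $3e_{23}+3e_{12}$. For $n\ge6$, these orthants contain $6+(n-5)=n+1$ types with $|\ell|=n$, as found in \cite{ABJNP}.
\end{example}

\section{Counting Minimal Generators}\label{sec:count}

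It remains to count the points of each orthant. Let $\cK$ be the set of cores $k$ with $\cC_k\neq\varnothing$, and write $r_k=\#\cC_k$. By Theorem~\ref{thm:orthants} and Sperner's theorem, $r_k\le w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Fact~\ref{fact:dictionary} and Theorem~\ref{thm:orthants}. A core outside $\cK$ has $O_k=\{k\}$, so it contributes nothing for $n\gg0$.

(a) Let $k\in\cK$ and $n\ge|k|$. The vectors $\ell\in O_k$ with $|\ell|=n$ correspond to the ways of writing $n-|k|$ as an ordered sum of $r_k$ non-negative integers. Hence, for $n\gg0$, the number of orbits of minimal generators of $I_n^\vee$ is
\begin{equation}\label{eq:count}
\sum_{k\in\cK}\binom{n-|k|+r_k-1}{r_k-1}.
\end{equation}
This is a polynomial in $n$ of degree at most $w-1$.

(b) Since $I_n$ is proper, the all-ones matrix is a cover. So minimal covers exist for every $n$, and $\cK\ne\varnothing$. For $k\in\cK$, let $a_k$ be the least cardinality of a member of $\cC_k$, and let $s_k$ be the number of members of this cardinality. Let $n\ge|k|$. Every $\ell\in O_k$ with $|\ell|=n$ satisfies
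\[
\deg\ell=\deg k+\sum_{T\in\cC_k}(\ell_T-k_T)\cdot\#T\ \ge\ \deg k+a_k\,(n-|k|)=:d_k(n).
\]
Equality holds if and only if $\ell_T=k_T$ for all $T\in\cC_k$ with $\#T>a_k$. It therefore holds for exactly $\binom{n-|k|+s_k-1}{s_k-1}\ge1$ vectors.

Among the finitely many linear functions $d_k$, take those of least slope, and let $d$ be the one of these with least constant term. If $d_k\ne d$, then $d_k(n)>d(n)$ for $n\gg0$. Thus, for $n\gg0$, the least degree of a minimal generator is $d(n)$, and the number of orbits of minimal generators of this degree is
\[
\sum_{k\in\cK,\ d_k=d}\binom{n-|k|+s_k-1}{s_k-1}.
\]
As $1\le s_k\le r_k\le w$, this is a polynomial in $n$ of degree at most $w-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
The map $\xx^B\mapsto P_B$ is an equivariant bijection from the minimal generators of $I_n^\vee$ to the primary components of $I_n$, and $P_B$ has height $\deg\xx^B$. Now apply Theorem~\ref{thm:main}. If some $I_n$ is the unit ideal, both counts are eventually zero.
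\end{proof}

\begin{remark}
Formula \eqref{eq:count} is valid for all $n>2^cm$. To see this, note that every core satisfies $|k|-r_k\le2^cm$. So the cores outside $\cK$ do not contribute in this range. For $k\in\cK$, the polynomial $\binom{n-|k|+r_k-1}{r_k-1}$ vanishes at the integers $n$ with $|k|-r_k<n<|k|$, and hence it counts the points of $O_k$ correctly for all $n>|k|-r_k$. Together with Remark~\ref{rem:effective}, this gives the range stated in the Introduction.
\end{remark}

Examples attaining the degree bound for $c=2$ and $c=3$ are given in \cite{ABJNP}. The bound is attained for every $c$, in both parts of the theorem.

\begin{example}
Let $I_n$ be generated by the monomials $\prod_{i\in S}x_{i,j}$, where $j\in[n]$ and $S\subseteq[c]$ has $\lfloor c/2\rfloor+1$ elements. A matrix is a cover if and only if each column has at least $\lceil c/2\rceil$ elements. So the minimal covers are the matrices whose columns all have exactly $\lceil c/2\rceil$ elements. They form $\binom{n+w-1}{w-1}$ orbits, all of degree $\lceil c/2\rceil\,n$.
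\end{example}

\section{Applications to Simplicial Complexes}\label{sec:faces}

We finish by translating back to simplicial complexes. Subsets of $V_n$ are identified with matrices having $n$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
Set $I_n=\langle\xx^{V_n-F}\mid F\in\Delta_n\rangle$. This ideal is $\Sym(n)$-stable. We also have $I_n\subseteq I_{n+1}$, because for $F\in\Delta_n$ the set $V_n-F$ is the complement in $V_{n+1}$ of the face $F\cup(V_{n+1}-V_n)$ of $\Delta_{n+1}$. A set $B\subseteq V_n$ is a cover if and only if it meets $V_n-F$ for all $F\in\Delta_n$, which means that $B\notin\Delta_n$. Hence the facets of $\Delta_n^\vee$ are the complements of the minimal covers, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

Now let $(I_n)_{n\in\NN}$ again be any $\Sym$-invariant chain of squarefree monomial ideals, with Stanley-Reisner complexes $\Delta(I_n)=\{F\subseteq V_n\mid\xx^F\notin I_n\}$. By \cite[Theorem 9.2]{ABJNP}, the orbits of faces of a fixed dimension are eventually counted by a polynomial. The Repetition Lemma shows that this polynomial is a constant.

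\begin{theorem}
For each $j\ge0$, the number of $\Sym(n)$-orbits of $j$-dimensional faces of $\Delta(I_n)$ is the same for all $n\ge m+j+1$.
\end{theorem}

\begin{proof}
We have $\xx^F\notin I_n$ if and only if $V_n-F$ is a cover. So we must count the orbits of covers with $n$ columns and exactly $j+1$ zeros. If $n\ge m+j+1$, then any matrix with $n$ columns and $j+1$ zeros has at least $m\ge1$ columns equal to $[c]$. Appending the column $[c]$ thus induces a bijection from the orbits of such matrices with $n$ columns to the orbits of such matrices with $n+1$ columns. By Lemma~\ref{lem:repeat}, covers correspond to covers under this bijection.
\end{proof}

\end{document}
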